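\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\pp}{{\bf p}}
\newcommand{\hh}{{\bf h}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Discreteness of\\ Seshadri Constants on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne and Ro\'e proved that a non-maximal multi-point Seshadri constant
at general points of a smooth complex projective surface belongs to an
explicit set which can accumulate only at the maximal value. We give a short
self-contained proof of their theorem, using neither Hilbert schemes nor
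deformations of curves. As an application we reprove, with two corrections,
their criterion for bounding Seshadri constants from below.
\end{abstract}

{\small\noindent
{\it 2020 Mathematics Subject Classification}. Primary 14C20; Secondary 14J99.\\
{\it Key words and phrases}. Seshadri constants, abnormal curves, nef divisors,
derivations.}

\section{Introduction}\label{intro}

Blowing up a few points of a familiar surface can produce a surface whose nef
cone is out of reach. A multi-point Seshadri constant records where one
particular line leaves that cone, and even this single number can seldom be
computed. Harbourne and Ro\'e \cite[Theorem 2.1.5]{HR} showed that for general
points it is nonetheless tightly constrained. Below any bound short of the
maximal value there is only a finite, explicit list of candidates.

The purpose of this note is to give a simpler proof of that result, which is
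Theorem \ref{main} below. The proof consists of two short lemmas and a
numerical estimate, and is contained entirely in Subsection \ref{disc}.

\subsection{Seshadri constants}\label{review}

Throughout, $X$ is a smooth complex projective surface, $L$ is a big and nef
divisor on $X$, and $\ell=(l_1,\dots,l_n)$ is a nonzero vector of non-negative
integers. (For real $l_i$, see Remark \ref{real}.) Products of vectors are dot
products. Let $\Omega\subset X^n$ be the variety of $n$-tuples
$\pp=(p_1,\dots,p_n)$ of distinct points. A property holds for {\it general\/}
$\pp$ if it holds on a nonempty Zariski-open subset of $\Omega$, and for
{\it very general\/} $\pp$ if it holds on a countable intersection of such
subsets. Such an intersection is nonempty by Baire's theorem.

Let $Y_\pp$ be the blow up of $X$ at $\pp$, with exceptional curves $E_i$. We
use the same letter for a divisor on $X$ and its pullback, and we put
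$F_t=L-t(l_1E_1+\cdots+l_nE_n)$. The Seshadri constants in question are
$$\eps(\pp)=\inf_C\frac{L\cdot C}{\sum_i l_i\mult_{p_i}C},\qquad
\eps=\eps(X,L,n,\ell)=\sup_{\pp\in\Omega}\eps(\pp),$$
where $C$ runs over the integral curves for which the denominator is positive.
For $t\ge0$, the class $F_t$ is nef on $Y_\pp$ exactly when $t\le\eps(\pp)$.
Nef classes have non-negative square, so
$$\eps\le\tau:=\sqrt{L^2/\ell^2}.$$
As in \cite{HR}, an integral curve meeting a class $F$ negatively is called
$F$-{\it abnormal}.

The proof of discreteness in \cite{HR} has two geometric ingredients, and both
rest on families of curves. The first is a lower bound for the
self-intersection of an abnormal curve. It is taken from Xu \cite[Lemma 1]{Xu},
whose method, like that of Ein and Lazarsfeld \cite{EL}, is to move the curve
in a family and study the Kodaira--Spencer class. A separate argument is then
given for multiplicity one. We work instead with a single curve, and apply a
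derivation of the field $\CC$ to the coefficients of its local equations
(Lemma \ref{der}). No family has to be constructed, and all multiplicities are
treated alike.

The second ingredient is the passage from very general to general points
\cite[Lemmas 2.1.1 and 2.1.3]{HR}. It uses a finite system of test classes
built from generators of the N\'eron--Severi group, finiteness results for the
Hilbert scheme of curves, and sheaves of principal parts. We replace all of
this by the observation that a class $G$ as in Lemma \ref{open} is nef if and
only if one auxiliary class, independent of $\pp$, is ample.

Several ideas here are borrowed. The inequality of Lemma \ref{der}, and the
idea of proving it by differentiation, are due to \cite{EL} and \cite{Xu}.
Letting a derivation of the ground field play the role of a deformation is a
classical device of differential algebra (see \cite{Bu}). The conclusion of
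Lemma \ref{open} is in \cite{HR}, and openness of nefness was studied earlier
by Moriwaki \cite{Mo}. Bounding the degree of an abnormal curve by finding it
inside an effective divisor is a standard step (compare \cite{Og} and
\cite{HR}). The numerical estimate in part (a) of Theorem \ref{main} is that of
\cite[Lemma 2.1.4]{HR}, which extends one of Bauer \cite{Ba}.

For one point and $L$ ample there are two other approaches. Oguiso \cite{Og}
proved finiteness below any bound less than $\tau$, for a set of values which
depends on the family of polarized surfaces considered. Farnik, Szemberg,
Szpond and Tutaj-Gasi\'nska \cite{FSST} obtained a list depending only on $L^2$
by means of Newton--Okounkov bodies. In another direction, the recent preprints
\cite{OA} and \cite{Br} show that $\eps=\tau$ when $L$ is ample, the weights are
equal and $n$ is large. None of these results covers Theorem \ref{main}, and we
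do not use them.

\subsection{Applications}\label{applintro}

Suppose now that $\ell=(1,\dots,1)$, and write $\eps(X,L,n)$ for $\eps$. Given
$\hh=(h_1,\dots,h_n)$, let $\alpha(\hh)$ be the least $L$-degree of a curve
with multiplicity at least $h_i$ at each $p_i$. Let $\alpha_0(\hh)$ be the
least $L$-degree of an integral curve with multiplicity exactly $h_i$ at each
$p_i$, or $\infty$ if there is none. Hypotheses on $\alpha$ and $\alpha_0$ are
required to hold only for very general $\pp$. We write $m^{[r]}$ for $r$
entries equal to $m$. The same method gives the following form of
\cite[Theorem 1.2.1]{HR}.

\begin{thm}\label{bounds}
Let $n\ge2$, let $\mu\ge1$ be real, and put $\theta=\sqrt{L^2(n-1/\mu)}$.
\begin{itemize}
\item[(a)] If $\mu>1$ and $\alpha(m^{[n]})\ge m\theta$ for all integers
$1\le m<\mu$, then
$$\eps(X,L,n)\ge\sqrt{\frac{L^2}{n}}\,\sqrt{1-\frac1{(n-1)\mu}}.$$
\item[(b)] Assume that $\alpha_0(\hh)\ge\theta(h_1+\cdots+h_n)/n$ for the
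following integer vectors $\hh$:
\begin{itemize}
\item[(i)] $m^{[n]}$, with $1\le m<\mu$;
\item[(ii)] $(m^{[n-1]},m+k)$, with $1\le m<\frac{\mu}{n-1}$ and
$k^2<\frac n{n-1}\min(m,m+k)$;
\item[(iii)] $(0^{[n-1]},1)$ and $(1^{[n-1]},0)$.
\end{itemize}
Then
$$\eps(X,L,n)\ge\frac\theta n=\sqrt{\frac{L^2}{n}}\,\sqrt{1-\frac1{n\mu}}.$$
\end{itemize}
\end{thm}

The bound in (a) is slightly better than that of \cite{HR}, which has $n-2$ in
place of $n-1$. The condition $\mu>1$ and the vectors (iii) do not appear in
\cite{HR}, but the statement is false without them (Remark \ref{examples}).
This has no bearing on the discreteness theorem.

\section{Main Results}\label{results}

We prove the discreteness theorem in the first subsection and Theorem
\ref{bounds} in the second. We use the Riemann--Roch theorem, the Hodge index
theorem, the Nakai--Moishezon criterion, and the fact that a local intersection
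number is at least the product of the multiplicities. Beyond such basic surface
theory we need only the openness of ampleness \cite[Theorem 1.2.17]{La}: given a
proper morphism ${\mathcal Y}\to T$ of varieties and a line bundle on
$\mathcal Y$, the points of $T$ over whose fibers the bundle is ample form a
Zariski-open set.

\subsection{Abnormal Curves}\label{disc}

Embed $X$ in a projective space. Choose rational functions $x,y$ on $X$ and a
nonempty open set $V\subset X$ such that $x-x(q)$ and $y-y(q)$ are local
parameters at every $q\in V$. Let $K\subset\CC$ be a countable field over which
$X$, $x$ and $y$ are defined. Call $\pp\in V^n$ {\it generic\/} if the $2n$
numbers $x(p_j),y(p_j)$ are algebraically independent over $K$. There are only
countably many polynomials over $K$, so a very general $\pp$ is generic.

\begin{lem}\label{der}
Let $\pp$ be generic, let $C\subset X$ be an integral curve, and let
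$\hh=(h_1,\dots,h_n)$ with $h_j=\mult_{p_j}C$. If $h_i>0$, then
$C^2\ge\hh^2-h_i$.
\end{lem}

\begin{proof}
Put $u=x-x(p_i)$ and $v=y-y(p_i)$. Let $\varphi(u,v)$, of degree $h_i$, be the
leading form of a local equation of $C$ at $p_i$. Interchanging $x$ and $y$ if
necessary, we may assume that the partial derivative $\varphi_u$ is nonzero.
By algebraic independence there is a $K$-derivation $\partial$ of $\CC$ which
takes $x(p_i)$ to $-1$ and kills the other $2n-1$ numbers $x(p_j),y(p_j)$. Let
$\partial$ act on polynomials through their coefficients. Since $X$ is defined
over $K$, this induces a derivation of $\OO_X$, and
$\partial x=\partial y=0$.

Let $f$ be a local equation of $C$ at $p_j$, and let $\mm$ be the maximal ideal
there. If $j\ne i$, then $\partial$ kills the generators $x-x(p_j)$ and
$y-y(p_j)$ of $\mm$, so it preserves every power of $\mm$. If $j=i$, then
$\partial u=1$, $\partial v=0$ and $\partial(\mm^{h_i+1})\subset\mm^{h_i}$, so
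$\partial f\equiv\varphi_u$ modulo $\mm^{h_i}$. Thus
$$\ord_{p_j}\partial f\ge h_j\quad(j\ne i),\qquad
\ord_{p_i}\partial f=h_i-1.$$

For a unit $g$ we have $\partial(gf)\equiv g\,\partial f$ modulo $f$. Hence, as
$f$ runs over local equations of $C$, the functions $(\partial f)|_C$ glue to a
section of $\OO_C(C)$. This section is nonzero, since at $p_i$ the order of
$\partial f$ is less than that of $f$. As $C$ is integral, the section has
$C^2$ zeros counted with multiplicity, and so
$$C^2\ge\sum_j\dim_\CC\OO_{X,p_j}/(f,\partial f)
\ge h_i(h_i-1)+\sum_{j\ne i}h_j^2=\hh^2-h_i.$$
\end{proof}

\begin{lem}\label{open}
Let $G=dL-m_1E_1-\cdots-m_nE_n$, where $d>0$ and $m_i\ge0$ are rational and
$G^2>0$. Then the set of $\pp\in\Omega$ for which $G$ is nef on $Y_\pp$ is
Zariski-open.
\end{lem}

\begin{proof}
For $s$ large and divisible, Riemann--Roch gives
$h^0(X,sdL)\ge s^2d^2L^2/2-O(s)$, while vanishing to order $sm_i$ at each $p_i$
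imposes at most $s^2\sum m_i^2/2+O(s)$ conditions. Neither estimate depends on
$\pp$. After replacing $G$ by a multiple, we may therefore assume that it has
integer coefficients and is effective on every $Y_\pp$.

Let $A$ be a hyperplane section of $X$, and put $H=(n+1)A-E_1-\cdots-E_n$.
Since $\mult_qC\le A\cdot C$ for every curve $C$ and point $q$, the
Nakai--Moishezon criterion shows that $H$ is ample on every $Y_\pp$. The
positive integer $N=H\cdot G$ does not depend on $\pp$. We claim that
$$G\hbox{ is nef on }Y_\pp\iff NG+H\hbox{ is ample on }Y_\pp.$$
If $G$ is nef, then $NG+H$ is the sum of a nef class and an ample class. If
not, there is an integral curve $D$ with $G\cdot D\le-1$. It is a component of
any member of $|G|$, so $H\cdot D\le N$, and hence $(NG+H)\cdot D\le0$. This
proves the claim.

The $Y_\pp$ are the fibers over $\Omega$ of the blow up of $X\times\Omega$
along its $n$ disjoint tautological sections, and $NG+H$ comes from a line
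bundle on that blow up. The lemma now follows from the openness of ampleness.
\end{proof}

We next recall the sets of candidate values defined in \cite{HR}. For real
$\delta>0$ put
$$c_\delta=\sqrt{L^2/(\ell^2+\delta)},\qquad
F(\delta)=c_\delta^{-1}F_{c_\delta}.$$
As $\delta$ varies, $c_\delta$ runs over the interval $(0,\tau)$. For a nonzero
$\hh\in{\bf Z}_{\ge0}^n$, let $a$ be its least positive entry and $\gamma$ the
number of its positive entries. Then $o_n(F(\delta))$ is the set of ratios
$(L\cdot C)/(\ell\cdot\hh)$, where $C$ is an effective divisor class on $X$ and
\begin{gather}
\hh^2-a\le C^2\le\frac{(L\cdot C)^2}{L^2}
<\frac{(\ell\cdot\hh)^2}{\ell^2+\delta},\label{one}\\
\hh^2<(1+\ell^2/\delta)^2/\gamma.\label{two}
\end{gather}
Finally, $U_n=\bigcup_{\delta>0}o_n(F(\delta))$.

\begin{thm}[Harbourne--Ro\'e]\label{main}
Let $\eps=\eps(X,L,n,\ell)$.
\begin{itemize}
\item[(a)] For each $\delta>0$ the set $o_n(F(\delta))$ is finite and equals
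$U_n\cap[0,c_\delta)$. Hence $U_n$ is discrete, and its only possible limit
point is $\tau=\sqrt{L^2/\ell^2}$.
\item[(b)] If $\eps<c_\delta$, then $\eps\in o_n(F(\delta))$, and for general
$\pp$ the largest $t$ such that $F_t$ is nef on $Y_\pp$ is $\eps$.
\item[(c)] The class $F(\delta)$ is nef for general $\pp$ if
$c_\delta\le\eps$, and is nef for no $\pp$ if $\eps<c_\delta$.
\end{itemize}
In particular, some $F(\delta)$ fails to be nef for general points if and only
if $\eps<\tau$, and then $\eps\in o_n(F(\delta))\subset U_n$ for every such
$\delta$.
\end{thm}

\begin{proof}
(a) Call a pair $(C,\hh)$ {\it admissible\/} if $C$ is effective,
$\ell\cdot\hh>0$ and $C^2\ge\hh^2-a$. The middle inequality in \eqref{one}
always holds, by the index theorem, and the last one says that
$L\cdot C<c_\delta\,(\ell\cdot\hh)$. Moreover, \eqref{one} implies \eqref{two}.
Indeed, Cauchy--Schwarz gives $\hh^2-a<\ell^2\hh^2/(\ell^2+\delta)$, whence
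$$\frac{\delta}{\ell^2+\delta}\,\hh^2<a\le\sqrt{\hh^2/\gamma}.$$
So $o_n(F(\delta))$ consists of those ratios of admissible pairs which are less
than $c_\delta$. Admissibility does not involve $\delta$, so this set is
$U_n\cap[0,c_\delta)$. It is finite because \eqref{two} leaves finitely many
$\hh$, and for each of them $L\cdot C$ is an integer between $0$ and
$c_\delta\,(\ell\cdot\hh)$.

(b) For rational $t\in[0,\tau)$, the set $W_t=\{\pp:\eps(\pp)\ge t\}$ on which
$F_t$ is nef is open by Lemma \ref{open}. It is nonempty if $t<\eps$. We can
therefore choose a generic $\pp$ lying in $W_t$ for every rational
$t\in[0,\eps)$, and then $\eps(\pp)=\eps$. Since $\eps<c_\delta$, the infimum
defining $\eps(\pp)$ may be taken over the integral curves whose ratio is less
than $c_\delta$. By Lemma \ref{der} these curves give admissible pairs, so
their ratios lie in the finite set $o_n(F(\delta))$. Hence the infimum is
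attained and $\eps\in o_n(F(\delta))$. In particular $\eps$ is rational, so
$W_\eps$ is open. It contains $\pp$, and at each of its points the Seshadri
constant equals the supremum $\eps$.

(c) If $\eps<c_\delta$, then $F_{c_\delta}$ is never nef, by the definition of
$\eps$. Suppose that $c_\delta\le\eps$. If $\eps<\tau$, then $F_{c_\delta}$ is
nef on $W_\eps$, which is open and nonempty by (b), applied with a smaller
$\delta$. If $\eps=\tau$, it is nef on $W_t$ for any rational
$t\in[c_\delta,\tau)$.
\end{proof}

The proof of (a) places $o_n(F(\delta))$ inside an explicit finite set which
depends only on $\ell$, $\delta$, $L^2$ and the set of $L$-degrees of curves
on $X$.

\begin{Rmk}\label{real}
Integer weights are assumed in \cite[Theorem 2.1.5]{HR}, but Theorem \ref{main}
holds for real $l_i\ge0$ as well. Integrality served only to make the sets
$W_t$ open, so it suffices to extend Lemma \ref{open} to $G=L-\sum m_iE_i$ with
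real $m_i\ge0$ and $G^2>0$. Choose rationals $m_i'\ge m_i$ with
$\sum (m_i')^2<L^2$, and a positive multiple $B$ of $L-\sum m_i'E_i$ which has
integer coefficients and is effective on every $Y_\pp$. A $G$-abnormal curve
$D$ is not an $E_i$, so it is $B$-abnormal, and hence a component of a member
of $|B|$. Thus
$$H\cdot D\le H\cdot B,\qquad 0\le L\cdot D\le L\cdot B,\qquad
0\le E_i\cdot D\le A\cdot D\le A\cdot B.$$
This leaves finitely many values for $G\cdot D$, so $G\cdot D\le-\eta$ for some
$\eta>0$ independent of $D$ and $\pp$. As before, $G$ is nef if and only if
$\eta^{-1}(H\cdot B)G+H$ is ample. This is an open condition, because an ample
real combination of $L$, $A$ and the $E_i$ is a convex combination of ample
rational ones.
\end{Rmk}

\subsection{Applications}\label{appl}

We now take $\ell=(1,\dots,1)$, so that $\tau^2=L^2/n$. The additional tool is
symmetry. As in \cite{SS} and \cite[Corollary 2.2.2]{HR}, permuting the points
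shows that an abnormal curve has the same multiplicity at all of them but at
most one.

\begin{proof}[Proof of Theorem \ref{bounds}]
Both conclusions hold if $\eps\ge\theta/n$, so assume that $\eps<\theta/n$.
Enlarge $K$ so that finitely many divisors which span the numerical classes of
$X$ are defined over it. Automorphisms of $\CC$ over $K$ then preserve the
numerical class of every curve. By the proof of Theorem \ref{main}(b), there
are a generic $\pp$ at which our hypotheses hold and an integral curve $C$,
with multiplicities $\hh$ at $\pp$, such that
$$L\cdot C=\eps M<\theta M/n,\qquad\hbox{where } M=h_1+\cdots+h_n.$$
Put $\Delta=M^2/n-(L\cdot C)^2/L^2$. Our assumption on $\eps$ says that
$$\rho:=1-\eps^2/\tau^2=n\Delta/M^2>1/(n\mu).$$

Every reordering of $\pp$ lies over the generic point of the $K$-variety $X^n$,
and so is conjugate to $\pp$ under an automorphism of $\CC$ over $K$. Hence
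each rearrangement of $\hh$ is the multiplicity vector at $\pp$ of an integral
curve numerically equivalent to $C$. Distinct rearrangements $\hh',\hh''$
belong to distinct curves, so
\begin{equation}\label{perm}
\hh'\cdot\hh''\le C^2\le M^2/n-\Delta.
\end{equation}
The vectors $\hh'-(M/n)^{[n]}$ therefore have pairwise negative products. They
lie in a Euclidean space of dimension $n-1$, so there are at most $n$ of them.
It follows that $n-1$ entries of $\hh$ are equal. (Otherwise either some value
occurs $j$ times with $2\le j\le n-2$, or $n\ge3$ and all entries differ. This
gives at least $\binom nj>n$ or $n!>n$ rearrangements, respectively.) So we may
assume that $\hh=(m^{[n-1]},m+k)$. Then $\hh^2=M^2/n+k^2(n-1)/n$, and Lemma
\ref{der} gives
\begin{equation}\label{gap}
\Delta+k^2(n-1)/n\le a.
\end{equation}

If $k=0$, then $\Delta\le m$ and $M=nm$, so $\rho\le1/(nm)$ and $m<\mu$. Since
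$L\cdot C<m\theta$, this contradicts the hypothesis of either part. Thus
$k\ne0$. Two distinct rearrangements of $\hh$ now have product $M^2/n-k^2/n$,
so $\Delta\le k^2/n$ by \eqref{perm}. Together with \eqref{gap} and $\Delta>0$,
this gives
$$\rho\le a/M^2,\qquad k^2<na/(n-1).$$
If $\hh$ has a zero entry, then $a=|k|$, so $|k|=1$ and $\hh$ is one of the
vectors (iii).

(b) If $\hh$ has no zero entry, then $M\ge na$ and $M\ge(n-1)m$. Hence
$1/(n\mu)<\rho\le1/(n(n-1)m)$, and $\hh$ is one of the vectors (ii). In either
case $L\cdot C<\theta M/n$ contradicts the hypothesis.

(a) The sum of the $n$ curves belonging to the rearrangements of $\hh$ has
multiplicity $M$ at every $p_i$ and $L$-degree less than $M\theta$. The
hypothesis forces $M\ge\mu>1$. So $\hh\ne(0^{[n-1]},1)$, and $\hh$ has at least
$n-1$ positive entries. Therefore $M\ge(n-1)a$, and
$\rho\le a/M^2\le1/((n-1)\mu)$, as required.
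\end{proof}

\begin{Rmk}\label{examples}
For $\mu=1$ the hypothesis on $\alpha$ in (a) is empty. On
$\PP^1\times\PP^1$ with $L$ of bidegree $(1,b)$, a ruling shows that
$\eps(X,L,n)\le1$, while $L^2=2b$ is arbitrarily large. So for $n\ge4$ part (a)
fails at $\mu=1$, even with $n-2$ in place of $n-1$.

To see that (iii) cannot be omitted from (b), let $L$ be a line in $\PP^2$,
and take $n=3$ and $\mu=2$. An integral curve of degree $d$ through three
non-collinear points has $d\ge h_i+h_j$ for $i\ne j$, by B\'ezout's theorem, so
$d\ge2(h_1+h_2+h_3)/3$. The vectors (i) and (ii) have positive entries and
$\theta<2$, so the hypothesis holds for all of them. Yet the line through two
of the points gives $\eps(\PP^2,L,3)\le1/2<\sqrt{5/18}=\theta/3$.
\end{Rmk}

\end{document}
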